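\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,bm,a4wide}
\numberwithin{equation}{section}
\newtheorem{condition}{Condition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\bX}{{\bm X}}
\newcommand{\bV}{{\bm V}}
\newcommand{\bP}{{\bm P}}
\newcommand{\uw}{\underline w}
\newcommand{\Ha}{\mathcal H_N}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\fh}{\mathfrak h}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\fb}{\mathsf b}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

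\title[Optimal rates for tracer particles in a boson gas]{Optimal mean-field rates for tracer particles in a boson gas with Coulomb interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $m$ quantum tracer particles of mass $N$ in a mean-field gas of, on average, $N$ bosons. C\'ardenas proved convergence to a Newton--Hartree system at the rate $N^{-1/4}$. Under his hypotheses we prove the rate $N^{-1}$ for the positions, the velocities and the one-particle density, once the classical motion is started at the mean position and velocity. This rate is optimal. We also allow a Coulomb potential between bosons and tracers. The rate is then still $N^{-1}$ for the one-particle density and for bounded smooth functions of the tracer position or velocity, with a condensate in $H^1$. It is $N^{-1}$ for the mean position and velocity if the condensate is in $H^2$.
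\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns a fixed number $m\geq1$ of quantum particles of mass $N$, the \emph{tracer particles}, immersed in a gas that contains $N$ bosons on average. As $N\to\infty$ the tracers move classically and the gas is described by a single wave function. This was proved by C\'ardenas \cite{C}. Our aim is to find the true size of the error and to admit Coulomb forces between all bosons and tracers.

The state space is $\mathscr H=L^2(\R^{3m})\otimes\mathcal F_b$, where $\mathcal F_b$ is the bosonic Fock space over $L^2(\R^3)$, with vacuum $\Omega$. The tracers have position $\bX=(X^{(1)},\dots,X^{(m)})$, momentum $\bP=-i\nabla_\bX$ and velocity $\bV=\bP/N$. We write $a_x,a_x^*$ for the annihilation and creation operators, $\Gamma$ and $\dG$ for second quantization, and $N_b=\dG(1)$, $T_b=\dG(-\Delta)$.

\subsection{The Hamiltonian}
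Given real potentials $v$ and $w$, put $\uw(x,\bX)=\sum_{\ell}w(x-X^{(\ell)})$ and
\begin{equation}
\Ha=\frac{\bP^2}{2N}+\dG\big(-\Delta+\uw(\cdot,\bX)\big)+\frac1N\V,\qquad
\V=\frac12\iint v(x-x')\,a_x^*a_{x'}^*a_{x'}a_x\,dx\,dx'.
\end{equation}
For the potentials considered below, $\Ha$ is self-adjoint on $H^2$ in each sector $N_b=n$. The microscopic dynamics is $\Psi_{N,t}=e^{-it\Ha}\Psi_{N,0}$, and we abbreviate $\la O\ra_t=\la\Psi_{N,t},O\Psi_{N,t}\ra$.

\subsection{The Mean-Field Equations}
The limiting system is
\begin{equation}\label{mf}
\begin{cases}
\ddot\bX_t=-\int\nabla_\bX\uw(x,\bX_t)\,|\vp_t(x)|^2\,dx,\\
i\partial_t\vp_t=\big(-\Delta+\uw(\cdot,\bX_t)+v*|\vp_t|^2\big)\vp_t,
\end{cases}
\qquad(\bX_t,\dot\bX_t,\vp_t)|_{t=0}=(\bX_0,\bV_0,\vp_0).
\end{equation}
A solution is a pair $\bX\in W^{2,\infty}_{\rm loc}$, $\vp\in C_tL^2\cap L^\infty_{t,\rm loc}H^1$ that satisfies \eqref{mf} in distributions. Section \ref{s:wp} shows that there is exactly one.

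\section{Main Results}

\subsection{Discussion of Main Results}
Let $a^*(f)=\int f(x)a_x^*\,dx$, let $a(f)$ be its adjoint, and let $\W(f)=\exp(a^*(f)-a(f))$. The initial data are those of \cite{C}.

\begin{condition}[Initial Data]\label{c1}
We have $\Psi_{N,0}=u_N\otimes\W(\sqrt N\vp_0)\Omega$, where $u_N$ and $\vp_0\in H^1(\R^3)$ are normalized in $L^2$, and
\[
\big\||\bX-\bX_0|^ku_N\big\|+\big\||\bV-\bV_0|^ku_N\big\|\leq C_0N^{-k/2},\qquad k=1,2,3,\quad N\geq1.
\]
\end{condition}

\begin{condition}[Potentials]\label{c2}
For some $\lambda,\kappa\in\R$,
\[
v=\lambda|x|^{-1}+v_2,\qquad w=\kappa|x|^{-1}+w_2,
\]
where $v_2\in L^\infty(\R^3)$ and $w_2\in W^{2,\infty}(\R^3)$ are real and even.
\end{condition}

The class treated in \cite{C} is $\kappa=0$, $w_2\in C_b^3$. Condition \ref{c1} does not force the means of $u_N$ to equal $(\bX_0,\bV_0)$, so we introduce the offset
\[
\eta_N=|\la\bX\ra_0-\bX_0|+|\la\bV\ra_0-\bV_0|\leq C_0N^{-1/2}.
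\]
We call the data \emph{centered} if $\eta_N=0$. Let $\gamma_{N,t}$ be the operator with kernel $N^{-1}\la a_{x'}^*a_x\ra_t$.

\begin{theorem}\label{t1}
Assume Conditions \ref{c1} and \ref{c2}. There is $C$ such that the following holds for all $t\geq0$ and $N\geq1$.

\textup{(a)} For every $f\in C_b^2(\R^{3m})$,
\[
|\la f(\bX)\ra_t-f(\bX_t)|+|\la f(\bV)\ra_t-f(\dot\bX_t)|\leq Ce^{Ct}\|f\|_{C_b^2}\,(N^{-1}+\eta_N).
\]

\textup{(b)} If $\kappa=0$, or if $\vp_0\in H^2$, then
\begin{align}
|\la\bX\ra_t-\bX_t|+|\la\bV\ra_t-\dot\bX_t|&\leq Ce^{Ct}(N^{-1}+\eta_N),\label{means}\\
\|(\bX-\bX_t)\Psi_{N,t}\|+\|(\bV-\dot\bX_t)\Psi_{N,t}\|&\leq Ce^{Ct}N^{-1/2}.\label{var}
\end{align}
In the remaining case the left side of \eqref{means} is at most $Ce^{Ct}N^{-1/2}$.
\end{theorem}

\begin{theorem}\label{t2}
Assume Conditions \ref{c1} and \ref{c2}. There is $C$ such that, for all $t\geq0$ and $N\geq1$,
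\[
\operatorname{Tr}\big|\gamma_{N,t}-|\vp_t\ra\la\vp_t|\big|\leq Ce^{Ct}(N^{-1}+\eta_N),\qquad
\big\|N_b^{1/2}\W(\sqrt N\vp_t)^*\Psi_{N,t}\big\|\leq Ce^{Ct}.
\]
\end{theorem}

Neither of the terms $N^{-1}$ and $\eta_N$ can be improved. By the \emph{three errors} we mean the two terms on the left of \eqref{means} and the trace norm in Theorem \ref{t2}.

\begin{theorem}\label{t3}
Let $m=1$, $w(x)=\cos x_1$, $\vp_0=\pi^{-3/4}e^{-x^2/2}$, $\bX_0=(\pi/4,0,0)$ and $\bV_0=0$, and let $v$ be as in Condition \ref{c2}. For every small $t>0$ there are $c>0$ and sequences $u_N^+,u_N^-,u_N'$ satisfying Condition \ref{c1} such that, for all large $N$:
\begin{enumerate}
\item $u_N^\pm$ are centered, and each of the three errors is at least $cN^{-1}$ for one of the two signs;
\item for $u_N'$, all three errors are at least $cN^{-1/2}$.
\end{enumerate}
\end{theorem}

\begin{remark}[Centering]
The constants depend only on $m$, $\lambda$, $\kappa$, $\|v_2\|_\infty$, $\|w_2\|_{W^{2,\infty}}$, $|\bV_0|$, $\|\vp_0\|_{H^1}$ and $C_0$, and on $\|\vp_0\|_{H^2}$ where this is assumed finite. One can therefore always remove $\eta_N$ by starting \eqref{mf} from $(\la\bX\ra_0,\la\bV\ra_0)$.
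\end{remark}

\begin{remark}[What is left open]
For $\kappa\neq0$ and $\vp_0\in H^1\setminus H^2$ we obtain the rate $N^{-1}$ in Theorem \ref{t1}(a) and Theorem \ref{t2}, but we do not prove it for the means of the unbounded operators $\bX$ and $\bV$. The missing ingredient is a bound on the contribution of very large tracer velocities.
\end{remark}

\subsubsection*{Our contribution}
Without tracers, the coherent state method goes back to Hepp \cite{H} and Ginibre and Velo \cite{GV}, and it was made quantitative by Rodnianski and Schlein \cite{RS}. The rate $N^{-1}$ for Coulomb $v$ is due to Chen, Lee and Schlein \cite{CLS}. The closest results with tracers are the following.
\begin{enumerate}
\item Deckert, Fr\"ohlich, Pickl and Pizzo \cite{DFPP} treat an ideal gas with smooth potentials. Chen and Soffer \cite{CS} treat $m=1$ by means of translation invariance.
\item C\'ardenas \cite{C} bounds the three errors by $Ce^{Ct}N^{-1/4}$, and the second quantity in Theorem \ref{t2} by $Ce^{Ct}N^{1/4}$, for $w\in C_b^3$. In \cite[Remark 2.4]{C} he indicates that $N^{-1/2}$ can be reached for the tracer variables under stronger assumptions. He also conjectures the rate $N^{-1}$ in trace norm, given enough moments of $u_N$ and enough derivatives of $w$.
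\item Lampart and Pickl \cite{LP}, and Lampart, Pickl and Spruck \cite{LPS}, study a different regime, in which the impurity remains quantum.
\end{enumerate}
Theorem \ref{t2} proves the conjectured rate for centered data, with no additional moment and with a singular $w$. Theorem \ref{t3} shows that the rate is optimal and that it fails without centering. We know of no earlier derivation of \eqref{mf} with $\kappa\neq0$. Systems such as \eqref{mf} with Coulomb $w$ were solved in $H^2$ by Canc\`es and Le Bris \cite{CL}.

\subsubsection*{Idea of the proof}
We approximate $\Psi_{N,t}$ in norm, up to $N^{-1/2}$, by a quadratic evolution of the joint fluctuations of tracers and bosons. The observables of interest fluctuate on the scale $N^{-1/2}$, so their means are then known up to $N^{-1}$. Norm approximations were used in this way by Mitrouskas, Petrat and Pickl \cite{MPP}.

For Coulomb $w$ the Hamiltonian cannot be Taylor expanded in $\bX$, because $\nabla w\,\vp_t$ is in general not in $L^2$. We first conjugate by the one-particle propagator $U(t,Y)$ along the shifted trajectory $\bX_t+Y$, evaluated at $Y=\bX-\bX_t$. This removes $w$ from the Hamiltonian. The main estimate, Lemma \ref{l:U}, says that $U$ has three derivatives in $Y$, in a suitable sense, although $w$ does not. It holds even if classical trajectories collide.

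The scheme of dressing, approximating and undressing appears for the Nelson model in \cite{FLLM}, with the Gross transformation. Strichartz estimates for moving singularities go back to Yajima \cite{Y}. The corrector in the proof of Lemma \ref{l:U} is modeled on the cusp factor for atomic wave functions \cite{HHS}.

\subsubsection*{Organization of the paper}
Section \ref{s:fl} states the norm approximation, and Section \ref{s:main} deduces the main theorems from it. Section \ref{s:dr} contains the estimates on the dressed dynamics. Section \ref{s:wp} treats \eqref{mf}, and Appendix \ref{s:app} removes the regularization.

\subsubsection*{Notation}
We put $\ve=N^{-1/2}$, $\nu=N_b/N$ and $\fb(f)=a(f)+a^*(f)$. Inner products are antilinear in the first argument. The relation $A\lesssim B$ means $A\leq Ce^{Ct}B$.

\subsubsection*{Fundamental estimates}
We use the following standard facts.

\smallskip\noindent\textbf{Potential Estimates.}
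We have
\begin{equation}\label{pot}
v^2+w^2+|\nabla w|\leq C(1+|x|^{-2}).
\end{equation}
By Hardy's inequality, every translate of the right side is at most $C(1-\Delta)$ as a form. Hence
\[
\|v*(fg)\|_\infty+\|v(x-x')f(x)g(x')\|_{L^2(\R^6)}\leq C\|f\|_2\|g\|_{H^1}.
\]
So $(f,g,k)\mapsto(v*(\bar fg))k$ is bounded from $(H^1)^3$ to $H^1$. It is bounded into $L^2$ if any one of the three factors is only in $L^2$.

\smallskip\noindent\textbf{Particle Number Estimates.}
The operators $\fb(f)$, $\dG(B)$ and $\iint k\,a^*a^*+{\rm h.c.}$ are bounded relative to $(N_b+1)^{1/2}$, $N_b$ and $N_b+1$, with constants $C\|f\|_2$, $\|B\|$ and $C\|k\|_2$. The cubic operator
\[
\V_3[\psi]=\iint v(x-x')\psi(x')\,a_x^*a_{x'}^*a_x+{\rm h.c.}
\]
is bounded relative to $(N_b+1)^{3/2}$ with constant $C\|\psi\|_{H^1}$. The triangle inequality in each sector gives
\begin{equation}\label{kin}
\begin{aligned}
\|\dG(B)\Phi\|&\leq\|B\|_{H^1\to L^2}\|N_b^{1/2}(N_b+T_b)^{1/2}\Phi\|,\\
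\|\V\Phi\|&\leq C\|N_b^{3/2}(N_b+T_b)^{1/2}\Phi\|,
\end{aligned}
\end{equation}
and $\|(\Gamma(U)-\Gamma(U'))\Phi\|\leq\|U-U'\|\|N_b\Phi\|$ for unitary $U,U'$. Finally, $\W(f+g)=e^{i\operatorname{Im}\la f,g\ra}\W(f)\W(g)$, and therefore
\begin{equation}\label{weyl}
\|(\W(f)-\W(g))\Phi\|\leq C\|f-g\|_2\,\|(1+\|g\|_2+N_b^{1/2})\Phi\|.
\end{equation}

\smallskip\noindent\textbf{Strichartz Estimates.}
On a time interval of length at most one, let $\|\chi\|_\cS=\|\chi\|_{L^\infty_tL^2}+\|\chi\|_{L^2_tL^{6,2}}$, where $L^{q,r}$ is the Lorentz space on $\R^3$. By Keel and Tao \cite[Theorem 10.1]{KT}, if $i\partial_t\chi+\Delta\chi=g_1+g_2$, then
\begin{equation}\label{KT}
\|\chi\|_\cS\leq C\big(\|\chi(0)\|_2+\|g_1\|_{L^1_tL^2}+\|g_2\|_{L^2_tL^{6/5,2}}\big).
\end{equation}
By H\"older's inequality in Lorentz spaces \cite{O}, multiplication by $|x-a|^{-1}$ maps $L^{6,2}$ to $L^2$ and $L^2$ to $L^{6/5,2}$, uniformly in $a$. Also $H^1\subset L^{6,2}\subset L^6$.

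\section{Fluctuation States}\label{s:fl}

\subsection{Regularization of the Problem}
Let $\rho_\delta$ be a nonnegative, radial, compactly supported mollifier. Replace $v,w,\vp_0$ by $\rho_\delta*v$, $\rho_\delta*w$ and $\rho_\delta*\vp_0/\|\rho_\delta*\vp_0\|_2$. The bound \eqref{pot} holds uniformly in small $\delta$.

The regularized system \eqref{mf} has a global solution that conserves the $L^2$ norm and the energy \cite[Theorem 6.1]{C}. This solution is smooth, since the potentials are in $C_b^\infty$ and the datum is in every $H^k$. The energy is
\[
E=\tfrac12|\dot\bX_t|^2+\la\vp_t,(-\Delta+\uw(\cdot,\bX_t)+\tfrac12v*|\vp_t|^2)\vp_t\ra.
\]
Its potential terms are $O(\|\vp_t\|_{H^1})$. So, uniformly in $t$ and $\delta$,
\begin{equation}\label{apriori}
|\dot\bX_t|+|\ddot\bX_t|+\|\vp_t\|_{H^1}+\|\partial_t\vp_t\|_{H^{-1}}\leq C.
\end{equation}

\begin{lemma}\label{l:reg}
It suffices to prove Theorems \ref{t1} and \ref{t2} for the regularized problem, with constants independent of $\delta$.
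\end{lemma}

The proof is in Appendix \ref{s:app}. In the rest of this section, in the proofs of Theorems \ref{t1} and \ref{t2}, and in Section \ref{s:dr}, all objects are regularized and all constants are independent of $\delta$.

\subsection{The Norm Approximation}
Let $\mathcal F=L^2(\R^{3m},dy)\otimes\mathcal F_b$ and $p=-i\nabla_y$. Define a unitary $\M_t=T_t\otimes\W(\ve^{-1}\vp_t):\mathcal F\to\mathscr H$ by
\[
(T_tu)(\bX)=N^{3m/4}e^{iN\dot\bX_t\cdot(\bX-\bX_t)}u\big(\sqrt N(\bX-\bX_t)\big).
\]
Then
\begin{equation}\label{shift}
\M_t^*\bX\M_t=\bX_t+\ve y,\qquad\M_t^*\bV\M_t=\dot\bX_t+\ve p,\qquad\M_t^*a_x\M_t=a_x+\ve^{-1}\vp_t(x).
\end{equation}
We regard $\mathcal F$ as the Fock space over $\fh=\mathbb C^{3m}\oplus L^2$, with annihilation operators $c=((y+ip)/\sqrt2,\,a)$. Put $\fh^1=\mathbb C^{3m}\oplus H^1$ and
\[
\Lambda=1+\dG(1_\fh),\qquad\K=\Lambda+T_b,\qquad\mathscr D=\bigcap_kD(\Lambda^k\K^{1/2}).
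\]
The operators $\Lambda$ and $\K$ commute. For $\Phi\in\mathscr D$ let
\[
\mu(\Phi)=\la\Phi,c\,\Phi\ra\in\fh,\qquad\|\Phi\|_N=\|\Lambda^{3/2}\Phi\|+\ve\|\Lambda^{3/2}\K^{1/2}\Phi\|.
\]

\begin{theorem}\label{t:norm}
For all $t\geq0$ and $N\geq1$ one can write $\Psi_{N,t}=\M_t\Phi_t+R_t$, with
\[
\|R_t\|\lesssim\ve,\qquad\|\Lambda^{3/2}\Phi_t\|\lesssim1,\qquad\ve\|\mu(\Phi_t)\|\lesssim\ve^2+\eta_N.
\]
\end{theorem}

The theorem follows by iterating a short-time statement, which is proved in Section \ref{s:dr}.

\begin{proposition}\label{p:step}
There are $\tau\in(0,1]$ and $C$ with the following property. For $0\leq s\leq t\leq s+\tau$ there are a unitary $\U$ on $\mathcal F$ that preserves $\mathscr D$, and $\theta\in\R$, such that for all $\Phi\in\mathscr D$
\begin{gather}
\|e^{-i(t-s)\Ha}\M_s\Phi-e^{i\theta}\M_t\,\U\Phi\|\leq C\ve\|\Phi\|_N,\label{step1}\\
\|\U\Phi\|_N\leq C\|\Phi\|_N,\qquad\|\mu(\U\Phi)\|\leq C\|\mu(\Phi)\|.\label{step2}
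\end{gather}
\end{proposition}

\subsection{Proof of Theorem \ref{t:norm}}
Let $\Phi^{\rm in}=\M_0^*\Psi_{N,0}=T_0^*u_N\otimes\Omega$. Condition \ref{c1} gives $\|\Lambda^{3/2}\Phi^{\rm in}\|\leq C$ and $\ve\|\mu(\Phi^{\rm in})\|\leq\eta_N$. Put $\Phi_0=\mathbf 1(\Lambda\leq N)\Phi^{\rm in}\in\mathscr D$. Then $\|\Phi_0-\Phi^{\rm in}\|\leq C\ve^3$, and hence $\|\mu(\Phi_0)-\mu(\Phi^{\rm in})\|\leq C\ve^3$. Since $\K=\Lambda$ on the boson vacuum, $\|\Phi_0\|_N\leq C$.

Apply Proposition \ref{p:step} on $n\leq1+t/\tau$ consecutive intervals, and let $\Phi_t$ be the resulting vector, with the phases included. Because $e^{-it\Ha}$ is unitary, the errors add, so $\|R_t\|\leq C\ve\sum_{j\leq n}C^j$. The other two bounds follow from \eqref{step2}.\qed

\section{Proof of the Main Results}\label{s:main}

Write $\Psi=\Psi_{N,t}=\Psi^0+R$, with $\Psi^0=\M_t\Phi_t$. For a symmetric operator $O$,
\begin{equation}\label{compare}
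|\la O\ra_t-\la\Psi^0,O\Psi^0\ra|\leq\|R\|\big(\|O\Psi^0\|+\|O\Psi\|\big).
\end{equation}
The number $N_b$ is conserved and Poisson distributed, so $\|(\nu-1)\Psi\|=\ve$. By \eqref{shift}, $\|(\nu-1)\Psi^0\|\lesssim\ve$. Therefore
\begin{equation}\label{nuR}
\|(1+\nu)R\|\lesssim\ve.
\end{equation}
The only additional input concerns $\sigma(t)=\|(\bV-\dot\bX_t)\Psi\|$.

\begin{lemma}\label{l:sigma}
We always have $\sigma(t)\leq C$. If $\kappa=0$ or $\vp_0\in H^2$, then $\sigma(t)\lesssim\ve$.
\end{lemma}

\begin{proof}
By \eqref{pot}, $|v|+|w|\leq\alpha(-\Delta)+C(1+\alpha^{-1})$ for every $\alpha>0$. In each sector this gives
\begin{equation}\label{coercive}
N^{-1}\Ha\geq\tfrac12\bV^2+\tfrac1{2N}T_b-C(1+\nu^3).
\end{equation}
Since $\la\Ha\ra_t=\la\Ha\ra_0\leq CN$, we obtain $\sigma\leq C$ and $\la N_b+T_b\ra_t\leq CN$.

\smallskip\noindent\textsc{The case $\kappa=0$.}
Let
\[
O=i[\Ha,\bV]-\ddot\bX_t=-N^{-1}\dG(\nabla_\bX\uw(\cdot,\bX))-\ddot\bX_t.
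\]
As $\nabla w$ is bounded, \eqref{nuR} gives $\|OR\|\lesssim\ve$. As $\nabla w$ is Lipschitz, \eqref{shift} and \eqref{mf} give $\|O\Psi^0\|\leq C\ve\|\Lambda\Phi_t\|\lesssim\ve$. The derivative of $e^{it\Ha}(\bV-\dot\bX_t)\Psi$ is $e^{it\Ha}O\Psi$, and $\sigma(0)\leq C_0\ve$. Integration proves the claim.

\smallskip\noindent\textsc{The case $\vp_0\in H^2$.}
By \eqref{shift}, the operator $\M_0^*(N^{-1}\Ha-E)\M_0$ acts on $\Phi^{\rm in}$ as
\begin{multline*}
\ve\bV_0\cdot p+\tfrac{\ve^2}2p^2+\big\la\vp_0,(\uw(\cdot,\bX_0+\ve y)-\uw(\cdot,\bX_0))\vp_0\big\ra\\
+\ve a^*\big((-\Delta+\uw(\cdot,\bX_0+\ve y)+v*|\vp_0|^2)\vp_0\big)+\tfrac{\ve^2}2\iint v(x-x')\vp_0(x)\vp_0(x')a_x^*a_{x'}^*.
\end{multline*}
The Potential Estimates bound the result by $C\ve$. By conservation,
\begin{equation}\label{Evar}
\|(N^{-1}\Ha-E)\Psi\|\leq C\ve\qquad\text{for all }t.
\end{equation}
Choose $0\leq\vartheta\leq1$ with $1-\vartheta\in C_c^\infty(\R^{3m})$ and $\vartheta=0$ on the ball of radius $1+\sup_t|\dot\bX_t|$. Put $\Theta=\vartheta(\bV)\Psi$. Then $\|\Theta\|\leq\|R\|+\ve\|p\Phi_t\|\lesssim\ve$, and
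\[
\la\Theta,N^{-1}\Ha\Theta\ra=\la\vartheta(\bV)\Theta,N^{-1}\Ha\Psi\ra+\la\Theta,[N^{-1}\Ha,\vartheta(\bV)]\Psi\ra.
\]
The first term is $\lesssim\ve^2$ by \eqref{Evar}. For the second, write $1-\vartheta(\bV)$ as a Fourier integral of the operators $e^{iz\cdot\bV}$. These translate $\bX$ by $z/N$ and commute with every term of $\Ha$ except $\dG(\uw)$. The form bound on $\nabla w$ gives
\[
|\la\Theta,[N^{-1}\Ha,e^{iz\cdot\bV}]\Psi\ra|\leq C|z|N^{-2}\la N_b+T_b\ra_t\leq C|z|\ve^2.
\]
Moreover $\la\Theta,\nu^3\Theta\ra\leq8\|\Theta\|^2+\la\nu^3\mathbf 1(\nu>2)\ra_0\lesssim\ve^2$. Now \eqref{coercive} yields $\|\bV\Theta\|\lesssim\ve$. Finally,
\[
\|(\bV-\dot\bX_t)(1-\vartheta(\bV))\Psi\|\leq\ve\|p\Phi_t\|+C\|R\|\lesssim\ve.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
(a) Let $f$ be real with $\|f\|_{C_b^2}\leq1$, and let $O=f(\bX)-f(\bX_t)$. Then $\|O\|\leq2$ and $\|O\Psi^0\|\leq C\ve\|y\Phi_t\|$, so the right side of \eqref{compare} is $\lesssim\ve^2$. By Taylor's formula,
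\[
|\la\Psi^0,O\Psi^0\ra|\leq C\ve\|\mu(\Phi_t)\|+C\ve^2\|y\Phi_t\|^2\lesssim\ve^2+\eta_N.
\]
The same argument, with $p$ in place of $y$, applies to $f(\bV)$.

(b) Use \eqref{compare} for the components of $\bV-\dot\bX_t$. This gives
\[
|\la\bV\ra_t-\dot\bX_t|\lesssim\ve^2+\eta_N+\ve\sigma(t).
\]
The derivative of $e^{it\Ha}(\bX-\bX_t)\Psi$ is $e^{it\Ha}(\bV-\dot\bX_t)\Psi$. Hence
\[
|\la\bX\ra_t-\bX_t|\leq\eta_N+\int_0^t|\la\bV\ra_s-\dot\bX_s|\,ds,\qquad\|(\bX-\bX_t)\Psi\|\leq C_0\ve+\int_0^t\sigma(s)\,ds.
\]
All assertions now follow from Lemma \ref{l:sigma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $B=B^*$ with $\|B\|\leq1$, and let $O=N^{-1}\dG(B)-\la\vp_t,B\vp_t\ra$. Then
\[
\M_t^*O\M_t=\ve\,\fb(B\vp_t)+\ve^2\dG(B).
\]
Thus $|\la\Psi^0,O\Psi^0\ra|\lesssim\ve^2+\eta_N$ and $\|O\Psi^0\|\lesssim\ve$. Also $\|OR\|\lesssim\ve$ by \eqref{nuR}. Apply \eqref{compare} and take the supremum over $B$ to obtain the trace norm bound. Since $\M_tN_b\M_t^*\leq2N(1+\nu)$, we also have
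\[
\|N_b^{1/2}\M_t^*\Psi\|\leq\|\Lambda^{1/2}\Phi_t\|+\sqrt{2N}\,\|(1+\nu)R\|\lesssim1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $(\bX_t^s,\vp_t^s)$ solve \eqref{mf} with initial position $\bX_0+se_1$. The nonlinear terms are smooth maps on $\R^3\times H^1$, so the solution is smooth in $s$. The initial force at position $X$ is $e^{-1/4}\sin(X_1)e_1$. At $s=0$ and as $t\downarrow0$, we therefore have, for $j=1,2$,
\[
\partial_s^j\dot\bX_t^s=(-1)^{j+1}2^{-1/2}e^{-1/4}\,t\,e_1+o(t),\qquad\partial_s\vp_t^s=-it\sin(x_1-\tfrac\pi4)\vp_0+o(t).
\]
Fix a small $t>0$, and let $Z^s$ be any one of $\bX_t^s$, $\dot\bX_t^s$ and $|\vp_t^s\ra\la\vp_t^s|$. Then $\partial_sZ^s$ and $\partial_s^2Z^s$ are nonzero at $s=0$. For the projection, put $q=1-|\vp_t\ra\la\vp_t|$ and note that
\[
q(\partial_sZ^s)\vp_t=q\,\partial_s\vp_t^s\neq0,\qquad\operatorname{Tr}q\,\partial_s^2Z^s=2\|q\,\partial_s\vp_t^s\|^2.
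\]

Let $u\in C_c^\infty$ be real, even, normalized and supported in the unit ball. Put $u_N^s=N^{3/4}u(\sqrt N(\bX-\bX_0-se_1))$. By Theorems \ref{t1} and \ref{t2}, the quantum quantity corresponding to $Z^s$, computed from $u_N^s$, differs from $Z^s$ by at most $C_t/N$. Here $C_t$ does not depend on $s$. Taking $u_N'=u_N^s$ with $s=\ve$ proves (2).

For (1), take $s=L\ve$ with $L\geq2$, and let $u_N^\pm=(u_N^s\pm u_N^{-s})/\sqrt2$. These states are normalized and centered, and they satisfy Condition \ref{c1} with $C_0=C_0(L)$. The average of the projections onto $u_N^\pm$ equals the average of the projections onto $u_N^{\pm s}$. So the average of the two signed errors is within $C_t/N$ of
\[
\tfrac12(Z^s+Z^{-s})-Z^0=\frac{L^2}{2N}\,\partial_s^2Z^s\big|_{s=0}+o(N^{-1}).
\]
Choose $L$ large.
\end{proof}

\section{Estimates for the Dressed Dynamics}\label{s:dr}

This section proves Proposition \ref{p:step}. The constants depend on the classical solution only through \eqref{apriori}, so we may take $s=0$.

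\subsection{Dynamical Estimates}
For $Y\in\R^{3m}$ define $U=U(t,Y)$ by
\[
i\partial_tU=h(t,Y)U,\qquad U(0,Y)=1,\qquad h(t,Y)=-\Delta+\uw(\cdot,\bX_t+Y).
\]
We need three lemmas, whose proofs are in the next subsection.

\begin{lemma}\label{l:U}
There is $\tau\in(0,1]$ such that, uniformly in $t\in[0,\tau]$ and $Y\in\R^{3m}$:
\begin{enumerate}
\item $U$, $U^*$, $\nabla_YU$ and $\nabla_YU^*$ are bounded on $H^1$, $L^2$ and $H^{-1}$;
\item $\nabla_Y^2U$ and $\nabla_Y^2U^*$ are bounded from $H^1$ to $L^2$ and from $L^2$ to $H^{-1}$;
\item $\nabla_Y^3U$ is bounded from $H^1$ to $H^{-1}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:pair}
Let $k_t^0(x,x')=v(x-x')\vp_t(x)\vp_t(x')$. For $t\leq\tau$,
\[
\Big\|\int_0^t(U(s,0)^*)^{\otimes2}k_s^0\,ds\Big\|_{H^1(\R^6)}\leq C.
\]
\end{lemma}

\begin{lemma}\label{l:quad}
Consider on $\mathcal F$ a quadratic Hamiltonian
\[
\dG(\mathsf h_t)+\frac12\sum_{j,l}\big(\mathsf k_{t,jl}\,c_j^*c_l^*+{\rm h.c.}\big),\qquad0\leq t\leq1,
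\]
with $\mathsf h_t$ self-adjoint, $\mathsf k_t$ symmetric, and both continuous in $t$ (strongly for $\mathsf h_t$). Suppose that $\mathsf h_t$ is bounded on $\fh$ and on $\fh^1$, that $\mathsf k_t$ is bounded in $\fh\otimes\fh$, and that $\int_0^t\mathsf k_s\,ds$ is bounded in $\fh^1\otimes\fh$, all uniformly in $t$. Then its propagator $\U_t$ satisfies, for every integer $j\geq0$,
\[
\|\Lambda^{j/2}\U_t\Phi\|\leq C_j\|\Lambda^{j/2}\Phi\|,\qquad\|\Lambda^{j/2}\K^{1/2}\U_t\Phi\|\leq C_j\|\Lambda^{j/2}\K^{1/2}\Phi\|,
\]
and $\|\mu(\U_t\Phi)\|\leq C\|\mu(\Phi)\|$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:step}]
We often suppress $t$, and $\nabla$ denotes $\nabla_Y$ in this proof.

\smallskip\noindent\textsc{Step 1: the coefficients.}
Let $\phi=U(t,0)^*\vp_t$ and $\psi(Y)=U(t,Y)\phi$, so that $\psi(0)=\vp_t$. Define the following functions of $Y$:
\begin{align*}
A&=iU^*\nabla U,&\beta&=\la\phi,A\phi\ra,\\
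D&=\tfrac12\textstyle\int(v*|\psi|^2)|\psi|^2,&J&=U^*\big[(v*|\psi|^2)\psi\big],\\
Bf&=U^*\big[(v*|\psi|^2)Uf+(v*(\bar\psi\,Uf))\psi\big],&k&=(U^*)^{\otimes2}\big[v(x-x')\psi(x)\psi(x')\big].
\end{align*}
The components of $A$ are self-adjoint. By Lemma \ref{l:U}, $\psi$ and $\nabla\psi$ are bounded in $H^1$, $\nabla^2\psi$ in $L^2$, and $\nabla^3\psi$ in $H^{-1}$. The product rule and the Potential Estimates then give, uniformly in $Y$,
\begin{equation}\label{coef}
\begin{aligned}
\|A\|+\|A\|_{H^1\to H^1}+\|\nabla A\|_{H^1\to L^2}+|\nabla\beta|+|\nabla^2\beta|&\leq C,\\
|\nabla^2D|+|\nabla^3D|+\|\nabla J\|_{H^1}+\|\nabla^2J\|_2&\leq C,\\
\|B\|+\|B\|_{H^1\to H^1}+\|\nabla B\|+\|k\|_2+\|\nabla k\|_2&\leq C.
\end{aligned}
\end{equation}
Third derivatives of $U$ occur only in $\nabla^2\beta$ and $\nabla^3D$, where they stand between two functions in $H^1$.

We have $i\partial_t\phi=J(0)$ and $\partial_tA=U^*(\nabla_\bX\uw)U$. Also
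\[
2\operatorname{Re}\la\partial_t\phi,A(0)\phi\ra=-2\operatorname{Re}\la(v*|\vp_t|^2)\vp_t,\nabla\psi(0)\ra=-\nabla D(0).
\]
With Newton's equation in \eqref{mf} this yields
\begin{equation}\label{cancel}
\ddot\bX_t+\partial_t\beta(0)+\nabla D(0)=0.
\end{equation}

\smallskip\noindent\textsc{Step 2: the dressed generator.}
Define the unitary
\[
\widetilde\M_t=T_t\,\Gamma(U(t,\ve y))\,\W(\ve^{-1}\phi)\,e^{i\beta(0)\cdot y/\ve}.
\]
Note that $\widetilde\M_0=\M_0$. We compute $\widetilde\M_t^*(\Ha-i\partial_t)\widetilde\M_t+i\partial_t$ one factor at a time, up to real functions of $t$. The factor $T_t$ gives
\[
\tfrac12p^2+\ve^{-1}\ddot\bX_t\cdot y+\dG(h(t,\ve y))+\ve^2\V.
\]
The factor $\Gamma(U)$ removes $\dG(h)$, conjugates $\V$, and replaces $p$ by $p-\ve\,\dG(A(\ve y))$. The Weyl operator shifts $a$ by $\ve^{-1}\phi$ and adds $-\ve^{-1}\fb(J(0))$. The last factor shifts $p$ by $\ve^{-1}\beta(0)$ and adds $\ve^{-1}\partial_t\beta(0)\cdot y$. Using \eqref{cancel}, we arrive at
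\begin{multline*}
\cL_\ve=\tfrac12\pi_\ve^2+\ve^{-2}\big(D(\ve y)-D(0)-\ve y\cdot\nabla D(0)\big)+\ve^{-1}\fb\big(J(\ve y)-J(0)\big)\\
+Q(\ve y)+\Gamma(U(t,\ve y))^*\big(\ve\V_3[\psi(\ve y)]+\ve^2\V\big)\Gamma(U(t,\ve y)),
\end{multline*}
where $Q=\dG(B)+\frac12(\iint k\,a^*a^*+{\rm h.c.})$ and
\[
\pi_\ve=p-\ve^{-1}\big(\beta(\ve y)-\beta(0)\big)-\fb(A(\ve y)\phi)-\ve\,\dG(A(\ve y)).
\]
We compare $\cL_\ve$ with the quadratic Hamiltonian
\[
\cL_0=\tfrac12\pi_0^2+\tfrac12(y\cdot\nabla)^2D(0)+\fb(y\cdot\nabla J(0))+Q(0),
\]
where $\pi_0=p-(y\cdot\nabla)\beta(0)-\fb(A(0)\phi)$.

\smallskip\noindent\textsc{Step 3: the remainder.}
We claim that
\begin{equation}\label{rem}
\|(\cL_\ve-\cL_0)\Phi\|\leq C\ve\|\Phi\|_N.
\end{equation}
Let $\Lambda_0=1+y^2+N_b$. Then $\|\Lambda_0^{j/2}\Phi\|\leq C_j\|\Lambda^{j/2}\Phi\|$ for integers $j\geq0$.

At fixed $y$, \eqref{coef} bounds the Taylor remainders of the $D$, $J$ and $Q$ terms relative to $C\ve|y|^3$, $C\ve y^2(N_b+1)^{1/2}$ and $C\ve|y|(N_b+1)$, respectively. Together with the cubic term, they contribute at most $C\ve\|\Lambda_0^{3/2}\Phi\|$. Since $U$ is bounded on $H^1$, \eqref{kin} bounds the quartic term by $C\ve^2\|\Lambda^{3/2}\K^{1/2}\Phi\|$.

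For the kinetic term write $\pi_\ve=\pi_0+\ve r$. By \eqref{coef}, $r$ is the sum of a scalar $O(y^2)$, a field $\fb(g)$ with $\|g\|_2\leq C|y|$, and $-\dG(A(\ve y))$. It commutes with $y$ and changes $N_b$ by at most one, so $\|\Lambda_0^{j/2}r\Phi\|\leq C_j\|\Lambda_0^{1+j/2}\Phi\|$. Now
\[
\pi_\ve^2-\pi_0^2=2\ve\,r\cdot\pi_0-i\ve\operatorname{div}_yr-\ve\sum_j[\fb(A_j(0)\phi),r_j]+\ve^2r^2.
\]
Applied to $\Phi$, the first and third terms are at most $C\ve\|\Lambda^{3/2}\Phi\|$, and the last is at most $C\ve^2\|\Lambda^2\Phi\|$. Finally,
\[
\nabla_yr=-\ve^{-1}\big(\nabla\beta(\ve y)-\nabla\beta(0)\big)-\fb(\nabla A(\ve y)\phi)-\ve\,\dG(\nabla A(\ve y)).
\]
By \eqref{coef} and \eqref{kin}, $\|\nabla_yr\,\Phi\|\leq C\|\Lambda^{1/2}\Phi\|+C\ve\|\Lambda^{1/2}\K^{1/2}\Phi\|$. This proves \eqref{rem}.

\smallskip\noindent\textsc{Step 4: the quadratic evolution.}
Up to a scalar, $\cL_0$ satisfies the hypotheses of Lemma \ref{l:quad}. Indeed, all terms other than $Q(0)$ are finite sums of products of fields whose test vectors are bounded in $\fh^1$. The term $Q(0)$ is covered by \eqref{coef} and Lemma \ref{l:pair}.

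Let $\U_t$ be the propagator of $\cL_0$. Duhamel's formula, \eqref{rem} and Lemma \ref{l:quad} give, for a suitable phase $\theta$,
\begin{equation}\label{duh}
\|e^{-it\Ha}\M_0\Phi-e^{i\theta}\widetilde\M_t\U_t\Phi\|\leq C\ve\|\Phi\|_N.
\end{equation}
To justify the differentiation, test against $e^{-it\Ha}\Theta$, where $\Theta$ is a Schwartz function with finitely many bosons. The regularized dynamics preserves this dense class.

\smallskip\noindent\textsc{Step 5: undressing.}
By the Weyl relations, $\widetilde\M_t=\M_t\G_\ve$ with
\begin{gather*}
\G_\ve=e^{iS_\ve}\,\W\big(\ve^{-1}(\psi(\ve y)-\psi(0))\big)\,\Gamma(U(t,\ve y)),\\
S_\ve=\ve^{-2}\operatorname{Im}\la\vp_t,\psi(\ve y)\ra+\ve^{-1}\beta(0)\cdot y.
\end{gather*}
Since $\la\vp_t,\nabla\psi(0)\ra=-i\beta(0)$, the linear part of $S_\ve$ vanishes. Put
\[
S_0=\tfrac12\operatorname{Im}\la\vp_t,(y\cdot\nabla)^2\psi(0)\ra,\qquad\G_0=e^{iS_0}\,\W(y\cdot\nabla\psi(0))\,\Gamma(U(t,0)).
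\]
By Lemma \ref{l:U}, $|S_\ve-S_0|\leq C\ve|y|^3$, the two Weyl arguments differ by at most $C\ve y^2$ in $L^2$, and $\|U(t,\ve y)-U(t,0)\|\leq C\ve|y|$. With \eqref{weyl} we obtain
\[
\|(\G_\ve-\G_0)\Phi\|\leq C\ve\|\Lambda_0^{3/2}\Phi\|.
\]
Combined with \eqref{duh}, this is \eqref{step1} for $\U=\G_0\U_t$.

The operator $e^{iS_0}\W(y\cdot\nabla\psi(0))$ is the time-one propagator of $-S_0+\fb(iy\cdot\nabla\psi(0))$, to which Lemma \ref{l:quad} applies. The operator $\Gamma(U(t,0))$ commutes with $\Lambda$, preserves $\|\mu\|$, and satisfies $\Gamma(U)^*\K\,\Gamma(U)\leq C\K$. Hence $\U$ preserves $\mathscr D$ and satisfies \eqref{step2}.
\end{proof}

\subsection{Proof of Lemmata}

\begin{proof}[Proof of Lemma \ref{l:U}]
Put $a_\ell(t)=X_t^{(\ell)}+Y^{(\ell)}$. Call a function $G(t,x)$ \emph{admissible} if $|G|\leq C(1+\sum_\ell|x-a_\ell(t)|^{-2})$. On $[0,\tau]$ we have $\|\uw\chi\|_{L^1_tL^2}\leq C\tau^{1/2}\|\chi\|_\cS$. For small $\tau$ this term can be absorbed in \eqref{KT}. Thus, for admissible $G$,
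\begin{gather}
(i\partial_t-h)\chi=G\chi'\quad\Longrightarrow\quad\|\chi\|_\cS\leq C\big(\|\chi(0)\|_2+\|\chi'\|_\cS\big),\label{S1}\\
\iint|G\chi\chi'|\,dx\,dt\leq C\|\chi\|_\cS\|\chi'\|_\cS.\label{S2}
\end{gather}
The same holds for sums of such sources, and backward in time. Let $\chi=Uf$, so that $\|\chi\|_\cS\leq C\|f\|_2$.

\smallskip\noindent\textsc{First derivatives.}
If $\partial$ is a derivative in $x$ or in $Y$, then $(i\partial_t-h)\partial\chi=(\partial\uw)\chi$, and $\partial\uw$ is admissible. So
\begin{equation}\label{first}
\|\nabla_Y\chi\|_\cS\leq C\|f\|_2,\qquad\|\nabla_x\chi\|_\cS\leq C\|f\|_{H^1}.
\end{equation}
In particular $U$ is bounded on $H^1$, and so is the backward propagator $U^*$.

\smallskip\noindent\textsc{Second derivatives.}
Let $F=\frac\kappa2\rho_\delta*|x|$. Then $w=\Delta F+w_2$, with $w_2$ now mollified. The function $F$ is radial, and
\[
|\nabla^2F|\leq C|x|^{-1},\qquad|\nabla^3F|\leq C|x|^{-2}.
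\]
Let $\partial$ be a derivative in $x$ or $Y$, and let $\partial'$ be a derivative in $Y$. Put
\[
\Xi=\partial\partial'\sum_\ell F(x-a_\ell),\qquad\zeta=\partial\partial'\chi-\Xi\chi.
\]
We have $(i\partial_t-h)(\Xi\chi)=(i\partial_t\Xi+\Delta\Xi)\chi+2\nabla_x\Xi\cdot\nabla_x\chi$. The term $\Delta\Xi$ cancels the singular part of $\partial\partial'\uw$, and therefore
\[
(i\partial_t-h)\zeta=(\partial\uw)\partial'\chi+(\partial'\uw)\partial\chi+(\partial\partial'\uw_2-i\partial_t\Xi)\chi-2\nabla_x\Xi\cdot\nabla_x\chi.
\]
Every coefficient on the right is admissible, because $|\dot a_\ell|\leq C$. By Hardy's inequality, $\|\zeta(0)\|_2$ and $\|\Xi\chi\|_{L^\infty_tL^2}$ are at most $C\|f\|_{H^1}$. So \eqref{S1} and \eqref{first} give
\begin{equation}\label{second}
\|\zeta\|_\cS+\|\partial\partial'\chi\|_{L^\infty_tL^2}\leq C\|f\|_{H^1}.
\end{equation}
Thus $\nabla_YU$ is bounded on $H^1$, and $\nabla_Y^2U$ is bounded from $H^1$ to $L^2$. Differentiating $U^*U=1$ gives the same bounds for $U^*$. Statements (1) and (2) follow by duality.

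\smallskip\noindent\textsc{Third derivatives.}
Let $\partial_1,\partial_2,\partial_3$ be derivatives in $Y$. Translating all $Y^{(\ell)}$ by the same vector conjugates $U$ by a translation. Hence
\[
\sum_\ell\partial_{Y_j^{(\ell)}}\partial_2\partial_3U=-[\partial_{x_j},\partial_2\partial_3U],
\]
and the right side is bounded from $H^1$ to $H^{-1}$ by (2). It is therefore enough to treat the case in which the three derivatives do not all refer to the same tracer. In that case $\partial_1\partial_2\partial_3\uw=0$.

Fix $t$ and $g\in H^1$, and let $\xi(s)=U(s,Y)U(t,Y)^*g$. By \eqref{first}, $\|\xi\|_\cS+\|\nabla_x\xi\|_\cS\leq C\|g\|_{H^1}$. Duhamel's formula gives
\[
\la g,\partial_1\partial_2\partial_3\chi(t)\ra=-i\sum_{\rm cyclic}\int_0^t\!\!\int\bar\xi\,\big((\partial_1\uw)\,\partial_2\partial_3\chi+(\partial_1\partial_2\uw)\,\partial_3\chi\big)\,dx\,ds.
\]
The function $\partial_1\partial_2\uw$ is either zero or of the form $-\partial_{x_j}\partial_2\uw$. In the latter case we integrate by parts in $x_j$. We are left with terms of two kinds,
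\[
\iint(\partial_i\uw)\,\partial_{x_j}\bar\xi\;\partial'\chi\qquad\text{and}\qquad\iint(\partial_i\uw)\,\bar\xi\;\partial\partial'\chi,
\]
with $\partial,\partial'$ as before. Terms of the first kind are controlled by \eqref{S2}. In those of the second kind, insert $\partial\partial'\chi=\zeta+\Xi\chi$. The part with $\zeta$ is controlled by \eqref{S2} and \eqref{second}. The part with $(\partial_i\uw_2)\Xi$ is controlled by \eqref{S2}.

For what remains, put $\omega=\bar\xi\chi$, and let $K_1$ and $K_2$ be components of $\nabla\Delta F$ and $\nabla^2F$. We claim that, uniformly in $a,b\in\R^3$,
\begin{equation}\label{sing}
\Big|\int K_1(x-a)K_2(x-b)\,\omega(x)\,dx\Big|\leq C\big(\|\omega\|_{C^{1/2}}+\|\omega\|_1\big).
\end{equation}
Let $d=|a-b|$. The region $|x-a|\leq2d$ contributes at most $C\|\omega\|_\infty$, by scaling. Outside this region we may replace $b$ by $a$, at the cost
\[
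C\|\omega\|_\infty\int_{|x|>2d}d\,|x|^{-4}\,dx\leq C\|\omega\|_\infty.
\]
The kernel $K_1K_2$ is odd and at most $C|x|^{-3}$. On $2d<|x-a|<1$ we may therefore subtract $\omega(a)$ and use H\"older continuity. The rest of the integral is at most $C\|\omega\|_1$. This proves \eqref{sing}.

By Morrey's inequality, $\|\omega\|_{C^{1/2}}\leq C\|\xi\|_{W^{1,6}}\|\chi\|_{W^{1,6}}$. By \eqref{first}, the time integral of the right side of \eqref{sing} is thus at most $C\|g\|_{H^1}\|f\|_{H^1}$. This proves (3).
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:pair}]
We have $\|k_t^0\|_2\leq C$, and we claim that $\|\partial_tk_t^0\|_{H^{-1}(\R^6)}\leq C$. By \eqref{apriori}, $\partial_t\vp_t=f_0+\operatorname{div}f$ with $f_0,f$ bounded in $L^2$. The contribution of $f_0$ is bounded in $L^2(\R^6)$. For $f$, write $v=v(x-x')$ and use
\[
v\,\operatorname{div}f(x)\,\vp_t(x')=(\nabla_x+\nabla_{x'})\cdot\big[v\,f(x)\vp_t(x')\big]-v\,f(x)\cdot\nabla\vp_t(x').
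\]
The bracket is bounded in $L^2$, and multiplication by $v$ maps $L^2(\R^6)$ to $H^{-1}(\R^6)$. The claim follows.

Let $h_2=h\otimes1+1\otimes h+C_1$ at $Y=0$. For large $C_1$, the operators $h_2^{-1}:H^{-1}\to H^1$ and $\partial_th_2:H^1\to H^{-1}$ are uniformly bounded, by \eqref{pot}. So $g=h_2^{-1}k^0$ and $\partial_tg=h_2^{-1}(\partial_tk^0-(\partial_th_2)g)$ are bounded in $H^1(\R^6)$. Now
\[
(U^*)^{\otimes2}k^0=-i\partial_t\big[(U^*)^{\otimes2}g\big]+(U^*)^{\otimes2}(C_1g+i\partial_tg).
\]
Integrate in time, and use that $(U^*)^{\otimes2}$ is bounded on $H^1(\R^6)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:quad}]
The existence of $\U_t$ is standard for a bounded one-particle part and a square integrable pair kernel; see \cite{GV,LNS}. The commutator of the Hamiltonian with $\Lambda^j$ is form bounded by $C_j\Lambda^j$, so Gr\"onwall's inequality gives the first estimate.

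We have $\U_t^*c\,\U_t=\mathsf u_tc+\mathsf v_tc^*$, where
\[
i\dot{\mathsf u}=\mathsf h\mathsf u+\mathsf k\bar{\mathsf v},\qquad i\dot{\mathsf v}=\mathsf h\mathsf v+\mathsf k\bar{\mathsf u},\qquad\mathsf u_0=1,\quad\mathsf v_0=0.
\]
By Gr\"onwall's inequality, $\mathsf u,\mathsf v,\dot{\mathsf u},\dot{\mathsf v}$ are bounded on $\fh$. This gives the bound on $\mu$.

Let $\mathsf m_t=\int_0^t\mathsf k_s\,ds$. Integration by parts gives
\[
\int_0^t\mathsf k\bar{\mathsf u}\,ds=\mathsf m_t\bar{\mathsf u}_t-\int_0^t\mathsf m\,\dot{\bar{\mathsf u}}\,ds,
\]
which is bounded in the Hilbert--Schmidt class from $\fh$ to $\fh^1$. The same is true of $\int_0^t\mathsf k\bar{\mathsf v}\,ds$. Since $\mathsf h$ is bounded on $\fh^1$, iterating the integral equations shows that $\mathsf u$ is bounded on $\fh^1$ and that $\mathsf v:\fh\to\fh^1$ is Hilbert--Schmidt. Using the first estimate, we conclude that
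\begin{align*}
\la\U_t\Phi,\Lambda^j(\K-1)\U_t\Phi\ra&=\|(\Lambda+1)^{j/2}c\,\U_t\Phi\|_{\fh^1\otimes\mathcal F}^2\leq C\|\Lambda^{j/2}(\mathsf u_tc+\mathsf v_tc^*)\Phi\|_{\fh^1\otimes\mathcal F}^2\\
&\leq C\la\Phi,(\Lambda^j\K+\Lambda^{j+1})\Phi\ra.
\end{align*}
As $\Lambda\leq\K$, this is the second estimate.
\end{proof}

\section{Well-Posedness of the Mean-Field Equations}\label{s:wp}

From now on we display the parameter $\delta$.

\begin{proposition}\label{p:wp}
Assume Condition \ref{c2}, and let $\vp_0\in H^1$ be normalized. Then \eqref{mf} has a unique global solution. As $\delta\to0$, $(\bX_t^\delta,\dot\bX_t^\delta,\vp_t^\delta)$ converges to $(\bX_t,\dot\bX_t,\vp_t)$ in $\R^{6m}\times L^2$, locally uniformly in $t$.
\end{proposition}

\begin{proof}
For any solution, regularized or not, $\nabla\vp$ solves the free Schr\"odinger equation with source
\[
\uw\nabla\vp+(\nabla_x\uw)\vp+\nabla\big[(v*|\vp|^2)\vp\big].
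\]
This source is bounded in $L^\infty_t(L^2+L^{6/5,2})$ in terms of $\sup_t\|\vp_t\|_{H^1}$. By \eqref{KT}, on unit time intervals,
\begin{equation}\label{Sphi}
\|\vp\|_\cS+\|\nabla\vp\|_\cS\leq C\big(\sup\nolimits_t\|\vp_t\|_{H^1}\big).
\end{equation}

\smallskip\noindent\textsc{Uniqueness.}
Let $(\bX,\vp)$ and $(\bX',\vp')$ be solutions with the same data on a short interval $[0,T]$. Put $d=\sup_t|\bX_t-\bX_t'|$. We have
\[
|w(x-a)-w(x-b)|\leq C|a-b|\big(1+|x-a|^{-2}+|x-b|^{-2}\big),
\]
and the Hartree term is Lipschitz in $L^2$ on bounded subsets of $H^1$. Hence \eqref{KT} gives $\|\vp-\vp'\|_\cS\leq Cd$ for small $T$. The difference of the forces has time integral at most
\[
C\|\vp-\vp'\|_\cS\big(\|\vp\|_\cS+\|\vp'\|_\cS\big)+Cd\int_0^T\big\||\nabla w|*\big|\nabla|\vp_t'|^2\big|\big\|_\infty\,dt.
\]
The last integral is at most $C\|\vp'\|_\cS\|\nabla\vp'\|_\cS$. By \eqref{Sphi}, $|\dot\bX_t-\dot\bX_t'|\leq Cd$, and so $d\leq CTd$. Thus $d=0$ for small $T$, and then $\vp=\vp'$.

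\smallskip\noindent\textsc{Existence.}
By \eqref{apriori}, the mass of $\vp_t^\delta$ outside a smoothly cut off ball of radius $L$ changes at a rate $O(L^{-1})$. Together with \eqref{apriori} itself, this makes $(\bX^\delta,\vp^\delta)$ relatively compact in $C^1_t\times C_tL^2$ on bounded intervals. Along a convergent subsequence, the Potential Estimates let us pass to the limit in the Schr\"odinger equation.

In the force, the balls of radius $r\leq1$ around the tracers contribute at most $Cr\|\vp_t^\delta\|_\infty^2$. The time integral of this is $O(r)$, by \eqref{Sphi} and $W^{1,6}\subset L^\infty$. The corresponding contribution for the limit tends to zero with $r$, by Hardy's inequality and dominated convergence. Outside these balls, $\nabla w^\delta\to\nabla w$ uniformly. So the limit solves \eqref{mf}, and by uniqueness the whole family converges.
\end{proof}

\appendix
\section{The Regularization Lemma}\label{s:app}

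\begin{proof}[Proof of Lemma \ref{l:reg}]
Fix $N$ and $t$. We have $v^\delta\to v$ and $w^\delta\to w$ almost everywhere, under the uniform bound \eqref{pot}. By dominated convergence, $\Ha^\delta\Theta\to\Ha\Theta$ for every $\Theta\in H^2$ in a fixed sector. Hence $e^{-it\Ha^\delta}\to e^{-it\Ha}$ strongly. The initial states converge as well, so $\Psi_{N,t}^\delta\to\Psi_{N,t}$ in norm. The offset $\eta_N$ does not depend on $\delta$, and the classical variables converge by Proposition \ref{p:wp}.

Expectations of bounded operators therefore converge. So do those of $\bX$, $\bV$ and $\dG(B)$ for bounded $B$, because Section \ref{s:main} bounds $\|\bX\Psi^\delta_{N,t}\|$, $\|\bV\Psi^\delta_{N,t}\|$ and $\|N_b\Psi^\delta_{N,t}\|$ uniformly in $\delta$. The trace norm is a supremum over such $B$. The norms in \eqref{var} and in the second bound of Theorem \ref{t2} are lower semicontinuous. All estimates thus pass to the limit.
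\end{proof}

\end{document}
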